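\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\overset{\mathtt{v}}{\nabla}}
\newcommand{\hd}{\overset{\mathtt{h}}{\nabla}}

\begin{document}

\title[Carleman estimates from the Jacobi equation]
{Carleman estimates for the geodesic vector field from the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman estimate of Paternain and Salo for the
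geodesic vector field on a compact negatively curved manifold. The proof
consists of testing the Jacobi equation on a single vertical spherical harmonic
and summing a telescoping inequality. It is the same in every dimension
$\geq 2$, it allows a boundary, and it shows that the dimensional constant in
the estimate may be taken to be $2$. The estimate with linear weights in
nonpositive curvature and the shifted Pestov inequality are obtained from the
same computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent {\bf Motivation.}
Injectivity questions for geodesic X-ray transforms lead to transport equations
$(X+A+\Phi)u=-f$ on the unit sphere bundle, where $X$ is the geodesic vector
field, $A$ is a connection and $\Phi$ is a Higgs field. The decisive step is to
show that $u$ has only finitely many vertical Fourier modes when $f$ does. In
negative curvature this was done in \cite{GPSU} for skew-Hermitian $A$ and
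$\Phi$. Paternain and Salo \cite{PS} removed that restriction by proving a
Carleman estimate for $X$, whose large parameter absorbs arbitrary $A$ and
$\Phi$. The purpose of this article is to give an elementary proof of their
estimate.

\vspace{10pt}

\noindent {\bf Main estimates.}
Throughout, $(M,g)$ is a compact Riemannian manifold of dimension $d\geq 2$,
possibly with boundary, and all norms are those of $L^2(SM)$. We write
$u=\sum_{\ell\geq 0}u_\ell$ for the expansion of a function on $SM$ in
spherical harmonics on the fibres. The first result is
\cite[Theorem 1.1]{PS}, with the constant $C(d)$ of that theorem replaced
by $2$.

\begin{Theorem}\label{thm_main}
Suppose that the sectional curvature of $(M,g)$ is at most $-\kappa<0$. If
$u\in C^\infty(SM)$ vanishes on $\partial(SM)$, then for all $\tau\geq 1$ and
$m\geq 1$,
\[
\sum_{\ell=m}^{\infty}\ell^{2\tau}\norm{u_\ell}^2
\leq \frac{2}{\kappa\tau}\sum_{\ell=m+1}^{\infty}\ell^{2\tau}\norm{(Xu)_\ell}^2 .
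\]
\end{Theorem}

Here and below the boundary condition is void when $M$ is closed. The second
result is \cite[Theorem 1.2]{PS}, with the thresholds for $\tau$ and $m$ both
equal to $1$. Recall that a \emph{simple} manifold is simply connected, is free
of conjugate points and has strictly convex boundary, and that an \emph{Anosov}
manifold is a closed one with Anosov geodesic flow.

\begin{Theorem}\label{thm_nonpositive}
Suppose that $(M,g)$ is simple or Anosov and has sectional curvature $\leq 0$.
There is $\kappa>0$ with the following property. If $u\in C^\infty(SM)$
vanishes on $\partial(SM)$ and only finitely many $u_\ell$ are nonzero, then
for all $\tau\geq 1$ and $m\geq 1$,
\[
\sum_{\ell=m}^{\infty}e^{2\tau\ell}\norm{u_\ell}^2
\leq \frac{24}{\kappa e^{2\tau}}\sum_{\ell=m+1}^{\infty}e^{2\tau\ell}\norm{(Xu)_\ell}^2 .
\]
\end{Theorem}

The applications to attenuated X-ray transforms, scattering rigidity and
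transparent pairs are deduced from Theorem \ref{thm_main} in
\cite[Section 9]{PS}, and that deduction is unchanged.

\vspace{10pt}

\noindent {\bf Methods and analogies.}
The proof of Theorem \ref{thm_main} in \cite{PS} has four stages:
\begin{enumerate}
\item[1.] the Pestov identity is derived from the commutator formulas for
gradients and divergences on $SM$;
\item[2.] it is rewritten in terms of the raising and lowering parts $X_\pm$ of
$X$, by means of a fibrewise Hodge decomposition of the horizontal gradient;
\item[3.] the resulting inequalities are summed with general weights;
\item[4.] suitable weights are defined by a recursion and estimated by
Stirling's formula.
\end{enumerate}
The identity reached in the second stage can also be obtained from the
Weitzenb\"ock formula for trace-free symmetric tensors \cite{CLMS1}; see
\cite{CLMS2,Beaufort} for an approach to Pestov identities through the frame
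bundle. On surfaces one may start instead from the Guillemin--Kazhdan identity
\cite{GK1} and use pure powers as weights. This is done by Assylbekov and Rea
\cite[Section 3]{AR} for Gaussian thermostats, and their result contains the
case of oriented surfaces in Theorem \ref{thm_main}, including the constant.

Our proof uses two observations. The first is that the only geometric input
needed is the convexity of $\abs{J}^2$ for Jacobi fields $J$. Let $M$ be closed,
let $\varphi_t$ be the geodesic flow and let $\vd$ be the vertical gradient.
Then $\vd(u\circ\varphi_{-t})\circ\varphi_t$ is a Jacobi field along every
geodesic, so that $e(t)=\norm{\vd(u\circ\varphi_{-t})}^2$ satisfies
$e''\geq 2\kappa e$. If $u$ is a vertical spherical harmonic with eigenvalue
$\lambda$, then at $t=0$ this says
\[
\norm{\vd Xu}^2-\lambda\norm{Xu}^2\geq \kappa\lambda\norm{u}^2 .
\]
This inequality replaces stages 1 and 2. The second observation is that,
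although it is weaker than the inequality used in \cite{PS}, it is still strong
enough and is much easier to sum. Its coefficients in terms of $X_\pm$ are just
the gaps between consecutive eigenvalues of the sphere, the case $d=2$ is the
worst one, and the weight $\ell^{2\tau-2}$ makes it telescope. This replaces
stages 3 and 4.

The identity behind our inequality is not new. In the form \eqref{eq_exact}
below it was deduced from the Pestov identity by Paternain, Salo and Uhlmann
\cite[Section 3]{PSU}. Iterating such inequalities over the Fourier modes goes
back to \cite{GK1}, and the idea of doing so with weights and a
frequency-dependent Cauchy--Schwarz inequality is from \cite{PS}. Evaluating a
double commutator on an eigenfunction is the familiar device behind the sum
rules of spectral theory, see for instance \cite{HS}. What we contribute is the
direct route through the two observations above.

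\vspace{10pt}

\noindent {\bf Organization of the paper.}
Section \ref{sec_prelim} fixes notation and recalls standard facts. The entire
proof of Theorem \ref{thm_main} is in Section \ref{sec_negative}. The last two
sections treat the companion results: Section \ref{sec_nonpositive} proves
Theorem \ref{thm_nonpositive}, and Section \ref{sec_shifted} recovers the
shifted estimates \cite[Theorems 1.3 and 6.1]{PS}.

\section{Geometric preliminaries}\label{sec_prelim}

All operators below are real, so we work with real valued functions. The
estimates for $\mathbb{C}^n$-valued functions follow by adding those for the
real and imaginary parts of the components.

\vspace{10pt}

\noindent {\bf Unit sphere bundle.}
Let $\mathcal Z$ be the space of smooth maps $W$ on $SM$ with
$W(x,v)\in\{v\}^\perp\subset T_xM$. For $u\in C^\infty(SM)$, the vertical
gradient $\vd u\in\mathcal Z$ is the gradient of $u$ along the spheres $S_xM$,
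and $\hd u\in\mathcal Z$ is the part of the horizontal gradient orthogonal to
$v$. On $\mathcal Z$, the vector field $X$ acts by covariant differentiation
along geodesics, and the curvature acts by $RW=R_x(W,v)v$. The geodesic flow
preserves the Liouville measure, so $(Xa,b)=-(a,Xb)$ for functions or elements
of $\mathcal Z$, provided that one of $a,b$ vanishes on $\partial(SM)$.

We use the two structure equations $[X,\vd]=-\hd$ and $[X,\hd]=R\vd$, see
\cite[Lemma 2.1]{PSU}. They are the Jacobi equation $J''+RJ=0$ written as a
first order system. Eliminating $\hd$ gives $[X,[X,\vd]]+R\vd=0$, that is,
\begin{equation}\label{eq_jacobi}
X^2\vd u-2X\vd Xu+\vd X^2u+R\vd u=0 .
\end{equation}

\vspace{5pt}

\noindent {\bf Spherical harmonics.}
Let $\Delta$ be the Laplacian of the fibres, and let $\Omega_\ell$ consist of
those $u\in C^\infty(SM)$ with $-\Delta u=\lambda_\ell u$, where
$\lambda_\ell=\ell(\ell+d-2)$. Thus
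\begin{equation}\label{eq_green}
(\vd w,\vd u)=\lambda_\ell(w,u),\qquad u\in\Omega_\ell,\quad w\in C^\infty(SM).
\end{equation}
The projection $u\mapsto u_\ell\in\Omega_\ell$ acts on each fibre separately, so
it preserves the condition $u|_{\partial(SM)}=0$.

\vspace{10pt}

\noindent {\bf The operators $X_\pm$.}
In a local orthonormal frame $(e_j)$ one has $X=\sum_j v_jD_j$, where
$v_j=\br{v,e_j}$ and $D_j$ is the horizontal lift of $e_j$. Parallel transport
is an isometry between fibres, so $D_ju_\ell=(D_ju)_\ell$. This has two
consequences. First, since multiplication by $v_j$ changes the degree of a
spherical harmonic by $\pm1$, we have the splitting $X=X_++X_-$ of \cite{GK2},
with $X_\pm:\Omega_\ell\to\Omega_{\ell\pm1}$ and
\begin{equation}\label{eq_modes}
(Xu)_{\ell+1}=X_+u_\ell+X_-u_{\ell+2}.
\end{equation}
Second, if $u$ is smooth then so is $D_ju$, and hence $\norm{X_\pm u_\ell}$
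decays faster than any power of $\ell$.

\section{Carleman estimate in negative curvature}\label{sec_negative}

We begin with an inequality for a single Fourier mode. The dimension does not
appear in it.

\begin{Proposition}\label{prop_mode}
Suppose that the sectional curvature is at most $-\kappa\leq 0$. If $\ell\geq1$
and $u\in\Omega_\ell$ vanishes on $\partial(SM)$, then
\[
\kappa\ell^2\norm{u}^2+(2\ell-1)\norm{X_-u}^2\leq(2\ell+1)\norm{X_+u}^2 .
\]
\end{Proposition}

\begin{proof}
Take the inner product of \eqref{eq_jacobi} with $\vd u$. Both $u$ and $\vd u$
vanish on $\partial(SM)$, so we may integrate by parts once in each of the
first two terms, and by \eqref{eq_green} the third term is
$\lambda_\ell(X^2u,u)=-\lambda_\ell\norm{Xu}^2$. We obtain
\begin{equation}\label{eq_tested}
\norm{X\vd u}^2-(R\vd u,\vd u)+\lambda_\ell\norm{Xu}^2=2(\vd Xu,X\vd u).
\end{equation}
The right hand side is at most $\norm{\vd Xu}^2+\norm{X\vd u}^2$, and
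$-(R\vd u,\vd u)\geq\kappa\lambda_\ell\norm{u}^2$. Using \eqref{eq_green} for
$X_\pm u$, we find
\begin{align*}
\kappa\lambda_\ell\norm{u}^2&\leq\norm{\vd Xu}^2-\lambda_\ell\norm{Xu}^2\\
&=(\lambda_{\ell+1}-\lambda_\ell)\norm{X_+u}^2
-(\lambda_\ell-\lambda_{\ell-1})\norm{X_-u}^2 .
\end{align*}
Since $\lambda_{\ell+1}-\lambda_\ell=2\ell+d-1$, this reads
\[
\kappa\ell\,\frac{\ell+d-2}{2\ell+d-1}\norm{u}^2
+\frac{2\ell+d-3}{2\ell+d-1}\norm{X_-u}^2\leq\norm{X_+u}^2 .
\]
Both fractions increase with $d$, so we may replace $d$ by $2$.
\end{proof}

For the summation we need two elementary inequalities. By \eqref{eq_modes} and
Cauchy--Schwarz,
\begin{equation}\label{eq_cs}
\norm{X_+u_\ell}^2\leq(1+\eps)
\Big(\norm{X_-u_{\ell+2}}^2+\frac1\eps\norm{(Xu)_{\ell+1}}^2\Big),\qquad\eps>0,
\end{equation}
and since $e^t\geq1+t$ and $\log(1+1/\ell)\geq 1/(\ell+1)$,
\begin{equation}\label{eq_power}
\Big(1+\frac{p}{\ell+1}\Big)\ell^p\leq(\ell+1)^p,\qquad p\geq0,\quad\ell\geq1 .
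\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $p=2\tau-2\geq0$ and $E_\ell=(2\ell-1)\ell^p\norm{X_-u_\ell}^2$. For
$\ell\geq1$ choose $\eps=2\tau/(2\ell+1)$. By \eqref{eq_power},
\[
(2\ell+1)(1+\eps)\ell^p=(2\ell+3+p)\ell^p\leq(2\ell+3)(\ell+1)^p .
\]
Apply Proposition \ref{prop_mode} to $u_\ell$, multiply by $\ell^p$ and use
\eqref{eq_cs}. This gives
\begin{align*}
\kappa\ell^{2\tau}\norm{u_\ell}^2+E_\ell
&\leq(2\ell+3)(\ell+1)^p
\Big(\norm{X_-u_{\ell+2}}^2+\frac{2\ell+1}{2\tau}\norm{(Xu)_{\ell+1}}^2\Big)\\
&\leq E_{\ell+2}+\frac2\tau(\ell+1)^{2\tau}\norm{(Xu)_{\ell+1}}^2,
\end{align*}
because $(2\ell+3)(2\ell+1)\leq4(\ell+1)^2$. Now sum over $\ell\geq m$. The
series $\sum E_\ell$ converges since $u$ is smooth, and its terms cancel except
for $E_m+E_{m+1}\geq0$ on the left. The theorem follows.
\end{proof}

\section{Carleman estimate in nonpositive curvature}\label{sec_nonpositive}

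When the curvature is only nonpositive, Proposition \ref{prop_mode} gives no
control of $\norm{u}$. As in \cite{PS}, this is restored by the positivity of
the index form. The next lemma is a special case of
\cite[Theorem 7.2 and Lemma 11.2]{PSU}. We include a direct proof, which in the
Anosov case rests on the absence of parallel normal Jacobi fields
(cf.\ \cite{Eberlein}).

\begin{Lemma}\label{lemma_index}
If $(M,g)$ is as in Theorem \ref{thm_nonpositive}, there is $\kappa>0$ such that
\[
\kappa\norm{W}^2\leq I(W):=\norm{XW}^2-(RW,W)
\]
for all $W\in\mathcal Z$ vanishing on $\partial(SM)$.
\end{Lemma}

\begin{proof}
On a simple manifold the lengths of geodesics are bounded by some $L$, see
\cite[Section 3.8]{PSUbook}. The Poincar\'e inequality on each maximal geodesic,
integrated with Santal\'o's formula, gives
$\norm{W}^2\leq L^2\norm{XW}^2\leq L^2I(W)$.

In the Anosov case we claim that, for some integer $n\geq1$, every normal field
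$Y$ along every unit speed geodesic satisfies
\[
\abs{Y(0)}^2\leq n\int_{-n}^{n}\big(\abs{Y'}^2-\br{RY,Y}\big)\,dt .
\]
Otherwise there are fields $Y_n$ along geodesics $\gamma_n$ with
$\abs{Y_n(0)}=1$ for which the integral is less than $1/n$. Pass to a
subsequence along which $(\dot\gamma_n(0),Y_n(0))$ converges. Both
$\abs{Y_n'}^2$ and $-\br{RY_n,Y_n}$ are nonnegative, so $Y_n$ converges locally
uniformly to a parallel unit normal field $Y$ with $\br{RY,Y}=0$. As $R$ is
symmetric and nonpositive, $RY=0$. Hence $Y$ is a nonzero normal Jacobi field
with $Y$ and $Y'$ bounded on $\mathbb R$, which the Anosov property excludes.
This proves the claim. Applying it to $Y(t)=W(\varphi_t(x,v))$ and integrating
over $SM$ gives $\norm{W}^2\leq2n^2I(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonpositive}]
Let $\ell\geq1$. Since $R\leq0$, the identity \eqref{eq_tested} implies
$I(\vd u_\ell)\leq2\norm{\vd Xu_\ell}\,I(\vd u_\ell)^{1/2}$. With $\kappa$ from
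Lemma \ref{lemma_index} we get
\[
\kappa\lambda_\ell\norm{u_\ell}^2\leq4\norm{\vd Xu_\ell}^2
=4\big(\lambda_{\ell+1}\norm{X_+u_\ell}^2+\lambda_{\ell-1}\norm{X_-u_\ell}^2\big)
\leq16\lambda_\ell\norm{X_+u_\ell}^2 .
\]
For $\ell=1$ the last step holds because $\lambda_0=0$ and
$\lambda_2\leq4\lambda_1$. For $\ell\geq2$ it holds because
$\lambda_{\ell+1}\leq\frac94\lambda_\ell$ and, by Proposition \ref{prop_mode}
with curvature bound $0$, $\norm{X_-u_\ell}^2\leq\frac53\norm{X_+u_\ell}^2$.
The same proposition and \eqref{eq_modes} also give
\[
\norm{X_+u_\ell}\leq\norm{(Xu)_{\ell+1}}+\sqrt{7/5}\,\norm{X_+u_{\ell+2}},
\qquad\ell\geq1 .
\]
Define $S,F\geq0$ by the finite sums
\[
S^2=\sum_{\ell\geq m}e^{2\tau\ell}\norm{X_+u_\ell}^2,\qquad
F^2=\sum_{\ell\geq m+1}e^{2\tau\ell}\norm{(Xu)_\ell}^2 .
\]
By the triangle inequality,
$S\leq e^{-\tau}F+\sqrt{7/5}\,e^{-2\tau}S\leq e^{-\tau}F+S/6$ for $\tau\geq1$.
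Thus $S\leq\frac65e^{-\tau}F$, and
\[
\kappa\sum_{\ell\geq m}e^{2\tau\ell}\norm{u_\ell}^2\leq16S^2\leq24e^{-2\tau}F^2 .
\qedhere
\]
\end{proof}

\section{Shifted estimates}\label{sec_shifted}

The proof of Proposition \ref{prop_mode} discards the square of the norm of
$\hd u=\vd Xu-X\vd u$. By keeping this term one can extend the estimate to all
$\tau>1/2$, at the price of a dimensional constant, and control horizontal
derivatives as well. Let $Z(u)$ be the component of $\hd u$ orthogonal to all
vertical gradients. The following is \cite[Theorem 6.1]{PS}, where the
parameter is written as $\sigma=2s+1$.

\begin{Theorem}\label{thm_shifted}
Let $(M,g)$ and $u$ be as in Theorem \ref{thm_main}. For all $\sigma>0$ and
$m\geq1$,
\begin{multline*}
\sum_{\ell=m}^{m+1}\ell^\sigma\norm{X_-u_\ell}^2
+\sigma\sum_{\ell=m+2}^\infty(\ell-1)^{\sigma-1}\norm{X_-u_\ell}^2\\
+\sum_{\ell=m}^\infty\ell^{\sigma-1}\big(\kappa\ell^2\norm{u_\ell}^2+\norm{Z(u_\ell)}^2\big)
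\leq\frac{4d}{\sigma}\sum_{\ell=m+1}^\infty\ell^{\sigma+1}\norm{(Xu)_\ell}^2 .
\end{multline*}
\end{Theorem}

\begin{proof}
Let $\ell\geq1$. Completing the square in \eqref{eq_tested} gives
\begin{equation}\label{eq_exact}
\norm{\hd u_\ell}^2-(R\vd u_\ell,\vd u_\ell)
=(2\ell+d-1)\norm{X_+u_\ell}^2-(2\ell+d-3)\norm{X_-u_\ell}^2 .
\end{equation}
Locally $\hd u_\ell=\sum_j(D_ju_\ell)\vd v_j$. For $w\in\Omega_k$ we have
$2\br{\vd v_j,\vd w}=(\Delta+\lambda_1+\lambda_k)(v_jw)$, and integrating this
against $D_ju_\ell$ on each fibre shows that
\[
2(\hd u_\ell,\vd w)=(\lambda_1+\lambda_k-\lambda_\ell)(Xu_\ell,w).
\]
This determines the projection of $\hd u_\ell$ on each $\vd\Omega_k$, and we
recover the orthogonal decomposition of \cite[Lemma 4.4]{PSU},
\[
\hd u_\ell=\frac{\vd X_+u_\ell}{\ell+1}-\frac{\vd X_-u_\ell}{\ell+d-3}+Z(u_\ell),
\]
in which the middle term is omitted if $\ell=1$. Put
$Q_\ell=\kappa\ell^2\norm{u_\ell}^2+\norm{Z(u_\ell)}^2$. Then \eqref{eq_exact}
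yields $Q_\ell+a_\ell\norm{X_-u_\ell}^2\leq b_\ell\norm{X_+u_\ell}^2$, where
$a_1=d-1$ and
\[
a_\ell=2\ell+d-2-\frac{d-2}{\ell+d-3}\quad(\ell\geq2),\qquad
b_\ell=2\ell+d-2-\frac{d-2}{\ell+1}.
\]
We have $\ell\leq a_\ell\leq d\ell$. Moreover $b_\ell-a_\ell\leq1/\ell$: this is
clear for $\ell=1$, and for $\ell\geq2$ the difference is positive only when
$d=3$, in which case it equals $1/(\ell(\ell+1))$. Dividing by $a_\ell$ we get
\[
\frac{Q_\ell}{d\ell}+\norm{X_-u_\ell}^2\leq(1+\ell^{-2})\norm{X_+u_\ell}^2 .
\]

The products $P_\ell=\prod_{1\leq j<\ell}(1+j^{-2})$ increase from $1$ to
$(\sinh\pi)/\pi<4$. Multiply the last inequality by $P_\ell\ell^\sigma$, and use
\eqref{eq_cs} with $\eps=\sigma/(\ell+1)$ and \eqref{eq_power} with $p=\sigma$:
\begin{multline*}
\frac1d\ell^{\sigma-1}Q_\ell+P_\ell\ell^\sigma\norm{X_-u_\ell}^2\\
\leq P_{\ell+2}(\ell+1)^\sigma\norm{X_-u_{\ell+2}}^2
+\frac4\sigma(\ell+1)^{\sigma+1}\norm{(Xu)_{\ell+1}}^2 .
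\end{multline*}
Sum over $\ell\geq m$ and move the $X_-$ terms to the left. For $\ell\geq m+2$
the coefficient of $\norm{X_-u_\ell}^2$ becomes
$P_\ell(\ell^\sigma-(\ell-1)^\sigma)$, which is at least
$\frac\sigma2(\ell-1)^{\sigma-1}$ by \eqref{eq_power}. Multiplying by $d\geq2$
finishes the proof.
\end{proof}

\begin{Remark}
Take $m=1$ and $\sigma=2s+1$ with $s>-1/2$. We have $Z(u_0)=0$ because
$\hd u_0=\vd Xu_0$, and \eqref{eq_modes} bounds the $X_+$ terms by the $X_-$
terms and $Xu$. Writing $\br{\ell}=(1+\ell^2)^{1/2}$ and $u_{-1}=0$, we obtain
\begin{multline*}
\sum_{\ell=0}^\infty\br{\ell}^{2s}
\big(\norm{X_-u_{\ell+1}}^2+\norm{X_+u_{\ell-1}}^2+\norm{Z(u_\ell)}^2+\norm{\vd u_\ell}^2\big)\\
\leq C_{d,s,\kappa}\sum_{\ell=0}^\infty\br{\ell}^{2s}\norm{\vd(Xu)_\ell}^2 .
\end{multline*}
This is the shifted Pestov inequality
$\norm{\nabla_{SM}u}_{L^2_xH^s_v}\leq C\norm{\vd Xu}_{L^2_xH^s_v}$ of
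\cite[Theorem 1.3]{PS}.
\end{Remark}

\end{document}
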